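\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\Subset}
\newcommand{\M}{\mathcal M}
\newcommand{\Pol}{\mathcal P}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\env}{env}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Optimal eigenvalue decay]
{Conformal capacity and optimal eigenvalue decay on harmonic function spaces}
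\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega'\cc\Omega$ be open sets in $\R^d$, and let $L$ be an
operator on the harmonic functions on $\Omega$ which is bounded with
respect to the $L^2(\Omega')$ seminorm. We prove that its eigenvalues
are $O(\exp(-cn^{1/(d-1)}))$ for all $c$ below a threshold given by the
conformal capacity of $(\overline{\Omega'},\Omega)$. This improves the
constant of Bandtlow and Chu for every pair of sets. The threshold is
optimal for plane domains. For Lipschitz rings in dimension $d\geq3$ it
is optimal if and only if both sets are balls. For bounded convex sets
we find the optimal constant, in terms of a Monge--Amp\`ere mass on the
complex null cone.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of Grothendieck \cite{Gro} that bounded
operators on spaces of holomorphic functions have eigenvalues of
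stretched exponential decay. Bandtlow and Chu \cite{BC} proved a
quantitative counterpart for the space $h(\Omega)$ of harmonic functions
on an open set $\Omega\subset\R^d$, $d\geq2$. Each bounded operator $L$
on $h(\Omega)$ is \emph{$\Omega'$-bounded} for some open
$\Omega'\cc\Omega$. This means that the $L^2$ norm of $Lf$ on any compact
subset of $\Omega$ is at most a constant times $\|f\|_{L^2(\Omega')}$.
By \cite[Theorem 5.3]{BC}, the eigenvalues of such an operator satisfy
\begin{equation}\label{decay}
\lambda_n(L)=O\big(\exp(-cn^{1/(d-1)})\big)
\end{equation}
with
\begin{equation}\label{cBC}
c=\frac{d-1}{d}\Big(\frac{2}{(d-1)!}\sum_j(\log\gamma_j)^{1-d}\Big)^{-1/(d-1)},
\end{equation}
whenever $\Omega'$ is covered by finitely many balls whose dilates by
factors $\gamma_j>1$ are compactly contained in $\Omega$.

Our subject is the best constant, that is, the supremum
$c_*=c_*(\Omega',\Omega)$ of those $c$ for which (\ref{decay}) holds for
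all $\Omega'$-bounded operators. With no assumption on the two sets, we
show that
\begin{equation}\label{ccap}
c_*\geq\frac{d-1}{d}
\Big(\frac{2\capa(\overline{\Omega'},\Omega)}{(d-1)!\,\omega_{d-1}}\Big)^{-1/(d-1)},
\end{equation}
where $\capa$ is the conformal capacity and $\omega_{d-1}$ is the area of
the unit sphere in $\R^d$. The right-hand side exceeds (\ref{cBC}) for
every cover. We then decide when (\ref{ccap}) is an equality. It is one
for all plane domains. If $d\geq3$, and the sets are bounded and Lipschitz
with $\Omega\setminus\overline{\Omega'}$ connected, it is one exactly when
both sets are balls. So a different invariant is needed in higher
dimensions, and we identify it for all bounded convex sets:
\begin{equation}\label{cconv}
c_*=\frac{d-1}{d}\,\M(\overline{\Omega'},\overline\Omega)^{-1/(d-1)},
\end{equation}
where $\M$ is the Monge--Amp\`ere mass of Definition~\ref{defM}. These
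results are collected in Theorem~\ref{main}. For general non-convex pairs
in dimension $d\geq3$ we express $c_*$ through singular values, but we do
not obtain a geometric formula for it.

The underlying problem is to find the decay rate of the widths of a
restriction map. For holomorphic functions this is a problem of
Kolmogorov. Its solution is given by Widom \cite{Wid} in one variable.
In several variables it follows from work of Zakharyuta and Nivoche
\cite{Niv}; see Bandtlow and Nivoche \cite{BN} for a second proof and the
history. For harmonic functions with $d\geq3$, the exact rates we know of
concern radially symmetric sets \cite{BC,BR}, and Bruneau and Raikov
\cite{BR} leave more general sets for future work. Hauck, Ma and
Peterseim \cite{HMP} have recently obtained the exponent $1/(d-1)$ for
equations with rough coefficients, with an explicit but non-optimal
constant on concentric cubes.

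Section~\ref{sec:density} contains the operator theory that we need. In
Section~\ref{sec:convex} we find the singular value asymptotics for convex
sets, by passing to the null cone and applying results of Berman and
Boucksom \cite{BB}. In Section~\ref{sec:general} we treat arbitrary sets.
There we conjugate a mean value operator by an exponential weight, which
changes its singular values but not its determinant. The idea of
estimating a determinant after such a conjugation appears in the work of
Melin and Sj\"ostrand \cite{MS}. The eigenvalue bounds are deduced in
Section~\ref{sec:main}.

\begin{notation}
Open sets are non-empty, and $U\cc V$ means that $\overline U$ is a
compact subset of $V$. Eigenvalues $\lambda_n$ and singular values $s_n$
are listed by decreasing modulus, with algebraic multiplicity, and finite
lists are padded with zeros. We write $x_+=\max(x,0)$ and
$x\cdot y=\sum x_jy_j$, also for complex vectors. We put
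\[
\alpha=\frac1{d-1},\qquad
\kappa_d=\frac{2}{(d-1)!\,\omega_{d-1}}
=\frac{\vol\{\xi\in\R^{d-1}:|\xi|\leq1\}}{(2\pi)^{d-1}};
\]
the last equality is the duplication formula for the Gamma function.
For $K\subset\Omega$ compact, a Lipschitz function $\varphi:\R^d\to[0,1]$
is \emph{admissible} if $\varphi=0$ on $K$ and $1-\varphi$ has compact
support in $\Omega$. The \emph{conformal capacity} is
\[
\capa(K,\Omega)=\inf\Big\{\int|\nabla\varphi|^d\,dx:
\varphi\text{ admissible}\Big\}.
\]
It is M\"obius invariant, and it equals $\omega_{d-1}(\log\gamma)^{1-d}$
for concentric balls whose radii have ratio $\gamma$.
\end{notation}

\section{Density of singular values}\label{sec:density}

Eigenvalues are controlled by products of singular values, so we measure
compactness in a way that is adapted to such products.

\begin{defn}
For a compact operator $A$ between Hilbert spaces, let
\[
\Sigma_A(t)=\sum_j\big(t+\log s_j(A)\big)_+,\qquad
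\tau(A)=\limsup_{t\to\infty}\frac{d\,\Sigma_A(t)}{t^d}.
\]
We call $\tau(A)$ the \emph{density} of $A$, and we call $A$
\emph{regular} if the upper limit is a limit.
\end{defn}

\begin{prop}\label{density}
Let $A$ be compact, with singular values $s_n$.
\begin{itemize}
\item[(i)] If $B$ and $C$ are bounded, then $\tau(BAC)\leq\tau(A)$.
Restricting $A$ to a closed subspace of finite codimension does not change
its density.
\item[(ii)] We have
\[
\liminf_{n\to\infty}\frac{-\log(s_1\cdots s_n)}{n^{1+\alpha}}
=\frac{d-1}{d}\,\tau(A)^{-\alpha}.
\]
\item[(iii)] If $A$ is regular and $0<\tau(A)<\infty$, then
$-\log s_n\sim(n/\tau(A))^\alpha$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The first claim follows from $s_j(BAC)\leq\|B\|\|C\|s_j$. The $j$-th
singular value of a restriction of codimension $r$ lies between $s_{j+r}$
and $s_j$, so such a restriction changes $\Sigma_A(t)$ by $O(t)$.

(ii) For $b>0$ we have
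\begin{gather*}
\Sigma_A(t)=\max_{n\geq0}\big(nt+\log(s_1\cdots s_n)\big),\\
\max_{t\geq0}\Big(nt-\frac{bt^d}d\Big)=\frac{d-1}{d}\,b^{-\alpha}n^{1+\alpha}.
\end{gather*}
The second maximum is attained at $t=(n/b)^\alpha$. If $b>\tau(A)$, this
choice of $t$ shows that the lower limit is at least
$\frac{d-1}db^{-\alpha}$. If $b<\tau(A)$, then $\Sigma_A(t)>bt^d/d$ along
a sequence $t\to\infty$. The indices $n$ attaining the first maximum then
tend to infinity and satisfy $-\log(s_1\cdots s_n)<nt-bt^d/d$. Hence the
lower limit is at most $\frac{d-1}db^{-\alpha}$.

(iii) The function $\Sigma_A$ is convex, with right derivative
$\#\{j:s_j\geq e^{-t}\}$. This derivative is therefore asymptotic to
$\tau(A)t^{d-1}$, which is equivalent to the claim.
\end{proof}

The next lemma bounds $\Sigma_A$ in terms of a determinant. Let $P$ be an
invertible operator on a Hilbert space $H$, with $P-I$ of trace class. For
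$0<\eps<1$ put $g_\eps(x)=\log\max(\sqrt x,\eps)$ and
\[
D_\eps(P)=\tr g_\eps(P^*P)-\log|\det P|.
\]

\begin{lem}\label{detlemma}
Suppose that $A=\Pi P^{-1}S$ is compact, where $S$ is a contraction into
$H$ and $\Pi$ is an orthogonal projection. Then
$\Sigma_A(\log\eps)\leq D_\eps(P)$. More generally, if
$v_1,\ldots,v_l\in\ker\Pi$ have Gram matrix $G$ and satisfy
$\|Pv_i\|\leq\eta$, then
\[
\Sigma_A(\log\eps)+l\log(\eps/\eta)+\tfrac12\log\det G\leq D_\eps(P).
\]
\end{lem}

\begin{proof}
The operator $P^*P$ has an orthonormal eigenbasis, with eigenvalues
$\sigma_j^2$, and $|\det P|=\prod\sigma_j$. Hence
$D_\eps(P)=\sum_j(\log(\eps/\sigma_j))_+$, and every exterior power of
$\eps P^{-1}$ has norm at most $\exp D_\eps(P)$.

Let $e_1,\ldots,e_n$ be the first $n$ singular vectors of $A$, and put
$w_j=P^{-1}Se_j$. Applying the last bound to
$Se_1\wedge\cdots\wedge Se_n\wedge Pv_1\wedge\cdots\wedge Pv_l$ gives
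\[
\eps^{n+l}\|w_1\wedge\cdots\wedge w_n\wedge v_1\wedge\cdots\wedge v_l\|
\leq\eta^l\exp D_\eps(P).
\]
The norm on the left equals
$(\det G)^{1/2}\|\Pi'w_1\wedge\cdots\wedge\Pi'w_n\|$, where $\Pi'$ is the
projection onto $\{v_1,\ldots,v_l\}^\perp$. Since $\Pi\Pi'=\Pi$, it is at
least $(\det G)^{1/2}s_1(A)\cdots s_n(A)$. Take logarithms and maximise
over $n$.
\end{proof}

\section{Canonical identifications of convex sets}\label{sec:convex}

Let $h^2(\Omega)=h(\Omega)\cap L^2(\Omega)$. For $\Omega_2\cc\Omega_1$ the
restriction map
\[
J_{\Omega_1,\Omega_2}:h^2(\Omega_1)\to h^2(\Omega_2)
\]
is compact. As in \cite{BC}, we call it the \emph{canonical
identification}. Functions in $h(\Omega_1)$ need not be square-integrable,
so the quantity relevant to eigenvalues will be
\[
\tau(\Omega_2,\Omega_1)=
\inf\{\tau(J_{U,\Omega_2}):\Omega_2\cc U\cc\Omega_1\}.
\]
By Proposition~\ref{density}(i), $\tau(J_{U,\Omega_2})$ decreases as $U$
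grows. In particular
\begin{equation}\label{inner}
\tau(J_{\Omega_1,\Omega_2})\leq\tau(\Omega_2,\Omega_1).
\end{equation}
For concentric balls with ratio $\gamma$, \cite[Proposition 3.5]{BC} states
that $-\log s_n\sim((d-1)!\,n/2)^\alpha\log\gamma$. In that case, then,
\begin{equation}\label{balls}
\tau(J_{\Omega_1,\Omega_2})=\frac{2}{(d-1)!}(\log\gamma)^{1-d}
=\kappa_d\capa(\overline{\Omega}_2,\Omega_1).
\end{equation}

In the rest of this section $d\geq3$, and a \emph{convex body} is a
compact convex set with $0$ in its interior. The function
$x\mapsto e^{x\cdot\zeta}$ is harmonic when $\zeta$ lies on the null cone
\[
Q=\{\zeta\in\C^d:\zeta\cdot\zeta=0\}.
\]
Let $\widetilde Q$ be the blow-up of $Q$ at the origin, a complex manifold
of dimension $d-1$. We regard functions on $Q$ as functions on
$\widetilde Q$. A locally bounded plurisubharmonic (psh) function $v$ on
$\widetilde Q$ has a Monge--Amp\`ere measure
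\[
\MA(v)=\frac1{(d-1)!}\Big(\frac i\pi\partial\bar\partial v\Big)^{d-1}.
\]
We use three standard facts, for which see \cite{GZ}. The operator $\MA$
is weakly continuous under monotone and under locally uniform convergence.
If $v$ is the largest psh minorant of a continuous function $\phi$, then
$\MA(v)$ is carried by $\{v=\phi\}$. Finally, if $v\leq w$, then
$\MA(v)\leq\MA(w)$ on $\{v=w\}$, by Demailly's inequality for
$\MA(\max(v,w))$.

For a convex body $K$ and a function $F$ on $Q$, put
\[
H_K(\zeta)=\max_{x\in K}\re(x\cdot\zeta),\qquad
\|F\|_K=\sup_Q|F|e^{-H_K}.
\]
The function $H_K$ is psh. It is comparable to $|\zeta|$ on $Q$, because
$|\re\zeta|=|\im\zeta|$ there.

\begin{defn}\label{defM}
Let $K\subset\operatorname{int}D$ be convex bodies. For $s\geq0$, let
$v_s$ be the largest psh function on $\widetilde Q$ which is at most
$\phi_s=\min(H_K+s,H_D)$. Put $f=H_D-H_K$ and
\[
\M(K,D)=\int_{\{f\leq1\}}\MA(v_1).
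\]
\end{defn}

Note that $v_s\geq H_K\geq0$ and that the sets $\{f\leq s\}$ are compact.
The link with harmonic functions is the following case of the fundamental
principle of Ehrenpreis \cite{Ehr}, which has a short direct proof. For a
compactly supported distribution $\mu$ we write
$\widetilde\mu(\zeta)=\langle\mu,e^{x\cdot\zeta}\rangle$.

\begin{lem}\label{duality}
Let $K$ be a convex body contained in an open set $U$. There is a constant
$C$ such that
\[
|\langle\mu,u\rangle|\leq C\|\widetilde\mu\|_K\|u\|_{L^2(U)}
\]
for all $u\in h^2(U)$ and all distributions $\mu$ supported in $K$.
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(U)$ equal to $1$ near $K$. Then $\chi u=\Gamma*g$,
where $\Gamma$ is the Newtonian kernel and $g=-\Delta(\chi u)$. Interior
estimates give $\|g\|_{L^1}\leq C\|u\|_{L^2(U)}$. The support of $g$ has
distance at least $b$ from $K$, where $b>0$ depends only on $\chi$.

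For $y$ in this support, choose a unit vector $\omega$ such that
$y\cdot\omega\geq H_K(\omega)+b$. Fourier inversion in the variables
orthogonal to $\omega$ gives, for $x$ near $K$,
\[
\Gamma(x-y)=\frac1{(2\pi)^{d-1}}\int_{\omega^\perp}
e^{(x-y)\cdot(|\eta|\omega+i\eta)}\frac{d\eta}{2|\eta|}.
\]
The integral converges with all its derivatives in $x$, and
$|\eta|\omega+i\eta\in Q$. Therefore
\[
|\langle\mu,\Gamma(\cdot-y)\rangle|\leq\|\widetilde\mu\|_K
\int_{\R^{d-1}}e^{-b|\eta|}\frac{d\eta}{|\eta|},
\]
and the last integral is finite because $d\geq3$. Integrate against $g(y)$.
\end{proof}

\begin{lem}\label{approx}
Let $K$ be a convex body and $\eps>0$. There are $C>0$, $\theta\in(0,1)$
and polynomials $p_n$ of one variable, with $\deg p_n\leq n$, such that
\[
|e^{x\cdot\zeta}-p_n(x\cdot\zeta)|\leq C\theta^ne^{(1+\eps)H_K(\zeta)}
\qquad(x\in K,\ \zeta\in Q).
\]
\end{lem}

\begin{proof}
Let $V\subset\C$ be the open $\delta$-neighbourhood of $[0,1]$. The compact
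set $\{1/w:w\notin V\}\cup\{0\}$ has connected complement and omits $1$. By
the Bernstein--Walsh theorem \cite[\S6.3]{Ran}, there are polynomials $q_n$
of degree at most $n$ with $|(w-1)^{-1}-q_n(1/w)|\leq C\theta^n$ on
$\partial V$. Then
\[
p_n(z)=\frac1{2\pi i}\int_{\partial V}e^{zw}q_n(1/w)\,dw
\]
is a polynomial of degree at most $n$. Cauchy's formula gives
\[
|e^z-p_n(z)|\leq C'\theta^n\exp\big((\re z)_++\delta|z|\big).
\]
Choose $\delta$ so small that $\delta|x\cdot\zeta|\leq\eps H_K(\zeta)$ on
$K\times Q$.
\end{proof}

For $A\in\N$ and a continuous function $\phi$, let $\env_A\phi$ be the
upper envelope of the psh functions $v\leq\phi$ on $\widetilde Q$ which
satisfy $v\leq A\log(1+|\zeta|)+O(1)$.

\begin{lem}\label{envelopes}
In the setting of Definition~\ref{defM}, the following hold for $s>0$.
\begin{itemize}
\item[(i)] The measure $\MA(v_s)$ gives mass $s^{d-1}\M(K,D)$ to
$\{f\leq s\}$ and no mass to $\{f=s\}$.
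\item[(ii)] $\M(aK,bD)\to\M(K,D)$ as $a,b\to1$.
\item[(iii)] $\env_A\phi_s$ increases to $v_s$ as $A\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The first claim follows from $v_s(\zeta)=sv_1(\zeta/s)$. On $\{f=s\}$
we have $\phi_s=H_D$. So on this set $\MA(v_s)$ is carried by $\{v_s=H_D\}$,
and is thus at most $\MA(H_D)$. By homogeneity,
$\MA(H_D)(\{f=s\})=cs^{d-1}$ for all $s>0$. These sets are disjoint and
the measure is locally finite, so $c=0$.

(ii) If $|a-1|,|b-1|\leq\eps$, then $\min(aH_K+1,bH_D)$ lies between
$(1-\eps)\phi_1$ and $(1+\eps)\phi_1$. Its largest psh minorant lies between
$(1-\eps)v_1$ and $(1+\eps)v_1$. Hence the Monge--Amp\`ere measures
converge weakly. For any $\delta>0$, the set $\{bH_D-aH_K\leq1\}$
eventually lies between $\{f\leq1-\delta\}$ and $\{f\leq1+\delta\}$. The
claim now follows from (i).

(iii) Fix $0<\lambda<\lambda'<1$, and let $R$ be so large that
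$\lambda(H_K+s)<\lambda'H_K-2$ for $|\zeta|=R$. Apply Lemma~\ref{approx}
with $\lambda'(1+\eps)=1$. For large $n$, the psh function
\[
\psi(\zeta)=\lambda'\max_{x\in K}\log|p_n(x\cdot\zeta)|-1
\]
satisfies $\psi\leq H_K$ everywhere and $\psi>\lambda'H_K-2$ for
$|\zeta|\leq R$. Consider the function equal to $\max(\lambda v_s,\psi)$
for $|\zeta|\leq R$ and to $\psi$ elsewhere. It is psh, has logarithmic
growth, and is at most $\phi_s$. Hence
$\lim_A\env_A\phi_s\geq\lambda v_s$ for $|\zeta|\leq R$. Let $R\to\infty$
and then $\lambda\to1$.
\end{proof}

Let $\Pol_n$ be the space of restrictions to $Q$ of polynomials of degree
at most $n$. Its dimension is $N_n=O(n^{d-1})$. By John's theorem, we can
choose a Hermitian norm $|\cdot|_K$ on $\Pol_n$ which is within a factor
$\sqrt{N_n}$ of $\|\cdot\|_K$. Let $\iota_n(K,D)$ be the identity map from
$(\Pol_n,|\cdot|_K)$ to $(\Pol_n,|\cdot|_D)$.

\begin{prop}\label{model}
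As $A$ and $k$ run through $\N$, we have
\[
\lim_{A\to\infty}\lim_{k\to\infty}k^{-d}\,\Sigma_{\iota_{Ak}(K,D)}(k)
=\frac{\M(K,D)}d.
\]
\end{prop}

\begin{proof}
Fix $A$. For continuous $\phi$ with $\phi-H_K$ bounded, put
\[
B_k(\phi)=\{F\in\Pol_{Ak}:|F|\leq e^{k\phi}\text{ on }Q\}.
\]
By \cite[Theorems A and B]{BB}, there is a concave functional $I_A$,
continuous under uniform convergence, such that
\begin{gather}
\lim_{k\to\infty}\frac1{2k^d}\log\frac{\vol B_k(\psi)}{\vol B_k(\phi)}
=I_A(\psi)-I_A(\phi),\label{BB1}\\
I_A(\psi)-I_A(\phi)\leq\int(\psi-\phi)\,\MA(\env_A\phi).\label{BB2}
\end{gather}
Those theorems concern a big line bundle on a compact manifold, with
weights on a non-pluripolar compact subset. We take the blow-up at the
vertex of the projective closure of $Q$, the pull-back of $\mathcal O(A)$,
and the subset $\{|\zeta|\leq R\}$. The closure of $Q$ is a normal
hypersurface, so the sections of the $k$-th power of the bundle are the
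elements of $\Pol_{Ak}$. The restriction to $|\zeta|\leq R$ has no effect
when $R$ is large in terms of $A$ and $\sup|\phi-H_K|$. Indeed, let $v$ be
psh with $v\leq A\log(1+|\zeta|)+O(1)$, for instance $v=k^{-1}\log|F|$. If
$v\leq\phi$ for $|\zeta|\leq R$, then the maximum principle on the complex
lines through $0$ gives $v\leq C+A\log|\zeta|\leq\phi$ for $|\zeta|\geq R$.

Now $\phi_s-s=H_K-(s-f)_+$. Put
\[
G_A(s)=I_A(H_K)-I_A(\phi_s-s),\qquad
m_A(s)=\int_{\{f\leq s\}}\MA(\env_A\phi_s).
\]
By (\ref{BB2}),
\[
G_A(s')-G_A(s)\geq\int\big((s'-f)_+-(s-f)_+\big)\MA(\env_A\phi_s)
\geq(s'-s)m_A(s).
\]
So $m_A$ is a subgradient of $G_A$. It is therefore non-decreasing, and
$G_A(1)=\int_0^1m_A(s)\,ds$. By Lemma~\ref{envelopes}(i) and (iii),
$m_A(s)\to s^{d-1}\M(K,D)$ for $s>0$. Bounded convergence gives
$G_A(1)\to\M(K,D)/d$.

It remains to interpret $G_A(1)$. The substitution $F\mapsto F(\cdot/k)$
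maps $B_k(H_K)$ and $B_k(\phi_1-1)$ to
\[
\{\|F\|_K\leq1\}\quad\text{and}\quad
\{\|F\|_K\leq1,\ \|F\|_D\leq e^{-k}\}.
\]
Let $N=N_{Ak}$, and let $\sigma_1,\ldots,\sigma_N$ be the singular values
of $\iota_{Ak}(K,D)$. Up to dilation by factors at most $\sqrt{2N}$, these
two sets are the unit ball of $|\cdot|_K$ and a complex ellipsoid with
semi-axes $\min(1,e^{-k}/\sigma_j)$. The logarithm of the ratio of their
volumes is thus $2\Sigma_{\iota_{Ak}(K,D)}(k)+O(N\log N)$. Since
$N\log N=o(k^d)$, (\ref{BB1}) shows that the inner limit in the statement
is $G_A(1)$.
\end{proof}

\begin{theorem}\label{convex}
Let $d\geq3$ and let $\Omega_2\cc\Omega_1$ be bounded convex open sets, with
the origin chosen in $\Omega_2$. Then $J=J_{\Omega_1,\Omega_2}$ is regular,
and
\[
\tau(J)=\tau(\Omega_2,\Omega_1)
=\M(\overline\Omega_2,\overline\Omega_1)\in(0,\infty).
\]
In particular,
\[
\lim_{n\to\infty}\frac{-\log s_n(J)}{n^{1/(d-1)}}
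=\M(\overline\Omega_2,\overline\Omega_1)^{-1/(d-1)}.
\]
\end{theorem}

\begin{proof}
Put $K=\overline\Omega_2$ and $D=\overline\Omega_1$, and fix a small
$\eps>0$. We work with the transpose
$J':h^2(\Omega_2)'\to h^2(\Omega_1)'$, which has the same singular values
as $J$. For a polynomial $F$, the distribution
$\mu_F:u\mapsto F(\partial)u(0)$ has $\widetilde\mu_F=F$. By
Lemma~\ref{duality}, its action on harmonic functions depends only on
$F|_Q$.

The same lemma gives $\|\mu_F\|_{h^2(\Omega_2)'}\leq C\|F\|_{(1-\eps)K}$.
Testing $\mu_F$ on exponentials gives
$\|F\|_D\leq C\|\mu_F\|_{h^2(\Omega_1)'}$. By the max-min principle,
\begin{equation}\label{lower}
s_j\big(\iota_n((1-\eps)K,D)\big)\leq CN_n\,s_j(J).
\end{equation}

In the other direction, identify $h^2(\Omega_2)'$ with $h^2(\Omega_2)$
through the bilinear pairing $\int_{\Omega_2}gu\,dx$. With $p_n$ as in
Lemma~\ref{approx}, define $Tg\in\Pol_n$ by
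\[
Tg(\zeta)=\int_{\Omega_2}g(x)p_n(x\cdot\zeta)\,dx.
\]
Then $\|\widetilde g-Tg\|_{(1+\eps)K}\leq C\theta^n\|g\|$, and hence
$\|Tg\|_{(1+\eps)K}\leq C\|g\|$. Lemma~\ref{duality} now yields
\[
\|J'g-\mu_{Tg}\|_{h^2(\Omega_1)'}\leq C\theta^n\|g\|,\qquad
\|\mu_F\|_{h^2(\Omega_1)'}\leq C\|F\|_{(1-\eps)D}.
\]
It follows that
\begin{equation}\label{upper}
s_j(J)\leq CN_n\,s_j\big(\iota_n((1+\eps)K,(1-\eps)D)\big)+C\theta^n.
\end{equation}
The constants in (\ref{lower}) and (\ref{upper}) do not depend on $n$ or $j$.

Take $n=Ak$ with $\theta^A<e^{-1}$, so that $C\theta^n\leq e^{-k}$ for large
$k$. Then only the indices $j\leq N_n$ contribute to $\Sigma_J(k)$. The
factors $CN_n$ and the term $C\theta^n$ change each contribution by
$O(\log k)$, and so change the sum by $o(k^d)$. By Proposition~\ref{model},
the upper and lower limits of $d\,\Sigma_J(k)/k^d$ lie between
$\M((1-\eps)K,D)$ and $\M((1+\eps)K,(1-\eps)D)$. Let $\eps\to0$ and use
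Lemma~\ref{envelopes}(ii). Since $\Sigma_J$ is monotone, $J$ is regular
with density $\M(K,D)$.

Applying this to $(1-\eps)\Omega_1$ and using (\ref{inner}), we get
$\tau(\Omega_2,\Omega_1)=\M(K,D)$. The density is positive by
(\ref{balls}), because the identification of a suitable pair of concentric
balls factors through $J$. The last assertion is
Proposition~\ref{density}(iii).
\end{proof}

\section{Conformal capacity and arbitrary canonical identifications}
\label{sec:general}

We return to $d\geq2$. In the absence of convexity we use the mean value
property. Fix a smooth radial probability density $\rho_0$ supported in
$|x|\leq1/2$, and put
\[
\rho=\rho_0*\rho_0,\qquad
\widehat\rho(\zeta)=\int\rho(x)e^{-ix\cdot\zeta}\,dx,\qquad
\rho_\delta(x)=\delta^{-d}\rho(x/\delta)\quad(\delta>0).
\]
Then $0\leq\widehat\rho<1$ on $\R^d\setminus\{0\}$, and $\widehat\rho$
decreases rapidly in every tube $|\im\zeta|\leq a$. The following identity
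is the source of the conformal capacity in our estimates.

\begin{lem}\label{jensen}
There is $a_0>0$ such that, for $a\in\R^d$ with $|a|\leq a_0$,
\[
\frac1{(2\pi)^d}\int_{\R^d}
\log\frac{|1-\widehat\rho(\xi-ia)|}{1-\widehat\rho(\xi)}\,d\xi
=\frac{\kappa_d}d\,|a|^d.
\]
\end{lem}

\begin{proof}
The integral converges absolutely, because the logarithm of the modulus of
a non-zero real analytic function is locally integrable. Since $\rho$ is
radial, $1-\widehat\rho(\zeta)=(\zeta\cdot\zeta)q(\zeta)$, where $q$ is
entire and positive on $\R^d$. By the decay of $\widehat\rho$, the function
$q$ has no zeros in some tube $|\im\zeta|\leq a_0$.

We may assume that $a=(-|a|,0,\ldots,0)$. For
$\xi'\in\R^{d-1}\setminus\{0\}$, put $F(z)=1-\widehat\rho(z,\xi')$ and
\[
m(y)=\frac1{2\pi}\int_\R\log|F(x+iy)|\,dx\qquad(0\leq y\leq a_0).
\]
The function $F$ is positive on $\R$. Its only possible zero in
$0\leq\im z\leq a_0$ is a simple one at $i|\xi'|$. The function $m$ is
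continuous, and for $y\neq|\xi'|$ the argument principle shows that $m'(y)$
is the number of zeros with $0<\im z<y$. Thus
$m(|a|)-m(0)=(|a|-|\xi'|)_+$. Finally,
\[
(2\pi)^{1-d}\int_{\R^{d-1}}(|a|-|\xi'|)_+\,d\xi'=\kappa_d|a|^d/d.\qedhere
\]
\end{proof}

Let $U$ be a bounded open set and $\varphi$ a real Lipschitz function on
$\R^d$. Fix $b>0$ with $b\|\nabla\varphi\|_\infty\leq a_0$. For $t>0$ put
$\delta=b/t$, and define operators on $L^2(U)$ by
\[
R_tf=(\rho_\delta*f)|_U,\qquad P_t=e^{-t\varphi}(I-R_t)e^{t\varphi},
\]
where $f$ is extended by zero. Since $\rho=\rho_0*\rho_0$, we have
$R_t=B^*B$ with $B$ Hilbert--Schmidt. By Plancherel's theorem all
eigenvalues of $R_t$ are less than $1$. Thus $P_t$ is invertible and
$P_t-I$ is of trace class. The kernel of $W=I-P_t$ lies between $0$ and
$e^{a_0}\rho_\delta(x-y)$, so $\|P_t\|\leq1+e^{a_0}$.

\begin{prop}\label{szego}
We have
\[
\lim_{\eps\downarrow0}\limsup_{t\to\infty}t^{-d}D_\eps(P_t)
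\leq\frac{\kappa_d}d\int_U|\nabla\varphi|^d\,dx.
\]
\end{prop}

\begin{proof}
Since $\rho\geq0$, we have $\tr R_t^k\leq\vol(U)\delta^{-d}\rho^{*k}(0)$.
The determinant is invariant under conjugation, so
\begin{equation}\label{detlower}
\delta^d\log\det P_t=-\delta^d\sum_{k\geq1}\frac{\tr R_t^k}k
\geq\frac{\vol(U)}{(2\pi)^d}\int\log(1-\widehat\rho(\xi))\,d\xi.
\end{equation}

For the other term of $D_\eps(P_t)$ we use the moment method of Kac,
Murdock and Szeg\H{o} \cite{KMS}. A product of $k\geq1$ factors, each equal
to $W$ or $W^*$, has trace
\[
\int_{U^k}\prod_{j=1}^k\rho_\delta(x_j-x_{j+1})
e^{\mp t(\varphi(x_j)-\varphi(x_{j+1}))}\,dx_1\cdots dx_k,
\qquad x_{k+1}=x_1,
\]
with the upper sign for $W$ and the lower sign for $W^*$. Substitute
$x_1=x$ and $x_j=x+\delta z_j$ for $j\geq2$. By Rademacher's theorem and
dominated convergence, $\delta^d$ times the trace converges as $t\to\infty$.
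The limit is the integral over $x\in U$ of the value at $0$ of the
convolution of the $k$ functions $\rho(z)e^{\mp b\nabla\varphi(x)\cdot z}$.
The Fourier transforms of these functions are $r$ and $\bar r$, where
\[
r(x,\xi)=\widehat\rho(\xi-ib\nabla\varphi(x)).
\]
Put $T=P_t^*P_t-I=W^*W-W-W^*$. We conclude that
\begin{equation}\label{moments}
\lim_{t\to\infty}\delta^d\tr p(T)
=\frac1{(2\pi)^d}\int_U\int_{\R^d}p(|1-r|^2-1)\,d\xi\,dx
\end{equation}
for every polynomial $p$ with $p(0)=0$.

Now $g_\eps(1+y)=y/2+y^2k(y)$ with $k$ continuous on $[-1,\infty)$. The
spectra of the operators $T$ and the values of $|1-r|^2-1$ lie in a fixed
compact interval. Approximate $k$ uniformly by polynomials on this
interval. The resulting errors are controlled by the case $p(y)=y^2$ of
(\ref{moments}), so (\ref{moments}) also holds for $p(y)=g_\eps(1+y)$.
Together with (\ref{detlower}), this gives
\[
\limsup_{t\to\infty}\delta^dD_\eps(P_t)\leq\frac1{(2\pi)^d}\int_U\int_{\R^d}
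\log\frac{\max(|1-r(x,\xi)|,\eps)}{1-\widehat\rho(\xi)}\,d\xi\,dx.
\]
By monotone convergence and Lemma~\ref{jensen}, the right-hand side tends
to $\frac{\kappa_d}d\int_U|b\nabla\varphi|^d\,dx$ as $\eps\downarrow0$.
Since $\delta=b/t$, this is the assertion.
\end{proof}

\begin{theorem}\label{capacity}
For all open sets $\Omega_2\cc\Omega_1$ in $\R^d$,
\begin{equation}\label{capbound}
\tau(\Omega_2,\Omega_1)\leq\kappa_d\capa(\overline\Omega_2,\Omega_1).
\end{equation}
\end{theorem}

\begin{proof}
Let $\varphi$ be admissible for $(\overline\Omega_2,\Omega_1)$. Choose open
sets $U\cc U'\cc\Omega_1$ such that $U$ contains the support of
$1-\varphi$, and let $J=J_{U',\Omega_2}$. For large $t$ and $u\in h^2(U')$,
the mean value property gives
\[
Su:=(I-R_t)(u|_U)=\big(\rho_\delta*(1_{U'\setminus U}\,u)\big)\big|_U.
\]
Thus $S:h^2(U')\to L^2(U)$ is a contraction. Moreover, $Su$ is supported
within distance $\delta$ of $\partial U$, where $\varphi=1$. Hence
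$P_t(e^{-t\varphi}u)=e^{-t}Su$. Let $\Pi$ be multiplication by
$1_{\Omega_2}$. Since $\varphi=0$ on $\Omega_2$, we obtain
\begin{equation}\label{factor}
e^tJ=\Pi P_t^{-1}S.
\end{equation}
Lemma~\ref{detlemma} gives $\Sigma_J(t+\log\eps)\leq D_\eps(P_t)$. By
Proposition~\ref{szego}, $\tau(J)\leq\kappa_d\int|\nabla\varphi|^d\,dx$.
Take the infimum over $\varphi$.
\end{proof}

We turn to the cases of equality. In the plane, the required lower bound
is a consequence of the known result for holomorphic functions.

\begin{prop}\label{equality}
Equality holds in (\ref{capbound}) in each of the following cases:
\begin{itemize}
\item[(i)] $\Omega_1$ and $\Omega_2$ are balls;
\item[(ii)] $d=2$, $\Omega_1$ is connected, and $\Omega_2$ has finitely
many components.
\end{itemize}
\end{prop}

\begin{proof}
(i) If the balls are not concentric, an inversion centred outside
$\overline\Omega_1$ makes them so. The Kelvin transform gives isomorphisms
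of the Bergman spaces which commute with restriction. So the claim follows
from (\ref{inner}) and (\ref{balls}).

(ii) Here $\kappa_2=1/\pi$. It suffices to show that
$\tau(J_{U,\Omega_2})\geq\capa(\overline\Omega_2,U)/\pi$ for each smoothly
bounded domain $U$ with $\Omega_2\cc U\cc\Omega_1$. Let $K\subset\Omega_2$
be compact with non-empty interior. Choose a smoothly bounded open set $V$
with $K\subset V\cc\Omega_2$.

The Kolmogorov numbers $d_n$ of the restriction $H^\infty(U)\to C(K)$
satisfy $-\log d_n\sim2\pi n/\capa(K,U)$; see \cite{Wid} or
\cite[Theorem 1.1]{BN}. This map factors through the restriction between
the holomorphic Bergman spaces of $U$ and $V$. Hence there are spaces $E_t$
of holomorphic functions on $U$ such that
\[
\dim E_t\geq\Big(\frac{\capa(K,U)}{2\pi}-o(1)\Big)t,\qquad
\|f\|_{L^2(U)}\leq e^t\|f\|_{L^2(V)}\quad(f\in E_t).
\]
At the cost of a bounded number of dimensions, we may assume that each
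$f\in E_t$ has mean zero on each component of $V$.

Let $u=f+\bar g$ with $f,g\in E_t$. Then $f'=\partial u$ and
$\overline{g'}=\bar\partial u$. Poincar\'e's inequality and interior
estimates give
\[
\|u\|_{L^2(U)}\leq Ce^t\|\nabla u\|_{L^2(V)}\leq C'e^t\|u\|_{L^2(\Omega_2)}.
\]
These functions $u$ form a space of dimension $2\dim E_t$, so
$\tau(J_{U,\Omega_2})\geq\capa(K,U)/\pi$.

Finally, let $K$ exhaust $\Omega_2$. The superharmonic capacitary
potentials of $(K,U)$ increase to a superharmonic function equal to $1$ on
$\Omega_2$. This limit equals $1$ on $\overline\Omega_2$, because a plane
domain is non-thin at each point of its closure \cite[\S3.8]{Ran}. It is
therefore the potential of $(\overline\Omega_2,U)$, and
$\capa(K,U)\to\capa(\overline\Omega_2,U)$.
\end{proof}

When $d\geq3$, the operator $P_t$ usually has many approximate null vectors
which vanish on $\Omega_2$. By Lemma~\ref{detlemma}, these force strict
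inequality. Their existence is governed by H\"ormander's bracket condition
(\ref{bracket}), as in \cite{DSZ}. We construct them from explicit harmonic
functions modelled on Bateman's solutions of the wave equation.

\begin{lem}\label{beams}
Let $d\geq3$, let $\varphi$ be smooth and real on an open set $V$, and let
\[
Z=\{(y,\eta)\in V\times\R^d:\eta\cdot\nabla\varphi(y)=0,\
|\eta|=|\nabla\varphi(y)|\neq0\}.
\]
Suppose that at some point of $Z$ the Hessian of $\varphi$ satisfies
\begin{equation}\label{bracket}
\varphi''(\nabla\varphi,\nabla\varphi)+\varphi''(\eta,\eta)>0.
\end{equation}
Then there are $c,r>0$ with the following property. For all large $t$ there
are $l\geq ct^{d-1}$ functions $v_i\in C_c^\infty(V)$, with Gram matrix at
least $\frac12I$, and balls $B(y_i,3r)\subset V$, such that
$e^{t\varphi}v_i$ is harmonic on $B(y_i,3r)$ and
\[
\|v_i\|_{L^2(V\setminus B(y_i,r))}\leq e^{-ct}.
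\]
\end{lem}

\begin{proof}
The set $Z$ is a manifold of dimension $2d-2$. Let $Z_0\subset Z$ be a
compact set with non-empty interior on which (\ref{bracket}) holds. All
constants below are uniform over $Z_0$.

Given $(y,\eta)\in Z_0$, take orthonormal coordinates centred at $y$ in
which $\nabla\varphi(y)=ae_1$ and $\eta=ae_2$, with $a>0$. Write
$z=x_1+ix_2$ and $x''=(x_3,\ldots,x_d)$. For $\beta>0$ put
\[
\theta=z-\frac{\beta|x''|^2}{1-\beta\bar z},\qquad
A=(1-\beta\bar z)^{1-d/2}.
\]
Using $\Delta=4\partial_z\partial_{\bar z}+\Delta_{x''}$, one checks that
\[
\nabla\theta\cdot\nabla\theta=0,\qquad
2\nabla A\cdot\nabla\theta+A\Delta\theta=0,\qquad\Delta A=0.
\]
So $A\,F(\theta)$ is harmonic on $|z|<1/\beta$ for every entire function $F$.

On the plane $x''=0$, the quadratic Taylor term of $\varphi$ has the form
$p|z|^2+\re(qz^2)$. Here $p=(\varphi_{11}+\varphi_{22})/4$ is positive by
(\ref{bracket}). Put $\Psi=a\theta+q\theta^2-\varphi+\varphi(y)$. At $y$ we
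have $\Psi=0$ and $\nabla\Psi=i\eta$. Moreover,
\[
\re\Psi\leq-p|z|^2-a\beta|x''|^2+C|x||x''|+C_\beta|x|^3,
\]
with $C$ independent of $\beta$. Choose $\beta$ large and then $r$ small,
so that $\re\Psi\leq-c_1|x|^2$ for $|x|\leq4r$, with $c_1>0$. Fix a smooth
radial function $\chi$, supported in $|x|<4r$ and equal to $1$ for
$|x|\leq3r$. Let $v_{y,\eta}$ be the function $\chi Ae^{t\Psi}$, normalised
in $L^2$. It has the required harmonicity and decay.

In the original coordinates,
\[
v_{y,\eta}(x)=t^{d/4}e^{it\eta\cdot(x-y)}\,w\big(\sqrt t\,(x-y)\big).
\]
The function $\Psi-i\eta\cdot(x-y)$ vanishes to second order at $y$, and its
real part is at most $-c_1|x-y|^2$. Hence $w=w_{y,\eta,t}$ stays in a
bounded subset of the Schwartz space. Integration by parts gives
\[
|(v_{y,\eta},v_{y',\eta'})|\leq
C\big(1+\sqrt t\,|(y,\eta)-(y',\eta')|\big)^{-2d-1}.
\]
Let $(y_i,\eta_i)$ run through a maximal $Mt^{-1/2}$-separated subset of
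$Z_0$. If $M$ is a sufficiently large constant, the off-diagonal entries in
each row of the Gram matrix have absolute sum at most $1/2$. The number of
points is at least a constant times $(\sqrt t)^{2d-2}$.
\end{proof}

\begin{theorem}\label{rigidity}
Let $d\geq3$. Let $\Omega_2\cc\Omega_1$ be bounded open sets with Lipschitz
boundary, and suppose that $\Omega_1\setminus\overline\Omega_2$ is
connected. Then equality holds in (\ref{capbound}) if and only if both sets
are balls.
\end{theorem}

\begin{proof}
Balls give equality by Proposition~\ref{equality}. For the converse, put
$Y=\Omega_1\setminus\overline\Omega_2$ and let $\varphi$ be the capacitary
potential. It is continuous on $\R^d$, vanishes on $\overline\Omega_2$, and
equals $1$ off $\Omega_1$. In $Y$ it satisfies $0<\varphi<1$ and
\begin{equation}\label{dlap}
\operatorname{div}(|\nabla\varphi|^{d-2}\nabla\varphi)=0,
\end{equation}
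and $\int|\nabla\varphi|^d\,dx=\capa(\overline\Omega_2,\Omega_1)$; see
\cite[Chapter 6]{HKM}. It is of class $C^1$ in $Y$ by \cite{Lew}, and it is
smooth on the non-empty open set $Y_0=\{x\in Y:\nabla\varphi(x)\neq0\}$.

Suppose first that (\ref{bracket}) holds at some point over $Y_0$. Apply
Lemma~\ref{beams} on a neighbourhood $V\cc Y_0$ of that point. For small
$\sigma>0$, the function
\[
\varphi_\sigma=\min\Big(1,\frac{(\varphi-\sigma)_+}{1-2\sigma}\Big)
\]
is admissible. On $V$, the function $t\varphi_\sigma$ differs by a constant
from $t'\varphi$, where $t'=t/(1-2\sigma)\geq t$. Define $J$ and $P_t$ from
$\varphi_\sigma$ as in the proof of Theorem~\ref{capacity}. Let $v_i$ be
the functions of Lemma~\ref{beams} for the parameter $t'$.

When $\delta<r$, the mean value property gives $P_tv_i=0$ on $B(y_i,2r)$.
Outside this ball, $P_tv_i$ depends only on the values of $v_i$ outside
$B(y_i,r)$. Hence $\|P_tv_i\|\leq(1+e^{a_0})e^{-ct}$. The $v_i$ vanish on
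$\Omega_2$, so (\ref{factor}) and Lemma~\ref{detlemma} give, for fixed
$\eps$,
\[
\Sigma_J(t+\log\eps)+(c^2-o(1))t^d\leq D_\eps(P_t).
\]
By Proposition~\ref{szego},
\[
\tau(\Omega_2,\Omega_1)\leq
(1-2\sigma)^{-d}\kappa_d\capa(\overline\Omega_2,\Omega_1)-dc^2.
\]
Since $c$ does not depend on $\sigma$, the inequality (\ref{capbound}) is
strict.

Now assume that equality holds, and put $\nu=\nabla\varphi/|\nabla\varphi|$
on $Y_0$. By the above, $\varphi''(\nu,\nu)+\varphi''(e,e)\leq0$ for all
unit vectors $e\perp\nu$. The sum of these numbers over an orthonormal basis
of $\nu^\perp$ is $\Delta\varphi+(d-2)\varphi''(\nu,\nu)$, which vanishes by
(\ref{dlap}). Therefore
\begin{equation}\label{lcw}
\varphi''(e,e)=-\varphi''(\nu,\nu)\qquad(e\perp\nu,\ |e|=1).
\end{equation}
In other words, $\varphi$ is a limiting Carleman weight in the sense of
\cite{KSU}. As in \cite{DKSU}, consider the vector field
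$X=\nabla\varphi/|\nabla\varphi|^2$. A computation in an orthonormal frame
containing $\nu$ turns (\ref{lcw}) into
\[
\partial_iX_j+\partial_jX_i
=-2|\nabla\varphi|^{-2}\varphi''(\nu,\nu)\,\delta_{ij}.
\]
So $X$ is a conformal Killing field. Since $d\geq3$, Liouville's theorem
shows that $X$ is a polynomial on each component of $Y_0$. Hence
$|\nabla\varphi|=1/|X|$ is bounded away from zero on each component. As
$\nabla\varphi$ is continuous, each component is closed in $Y$, and so
$Y_0=Y$.

Thus $\varphi:Y\to(0,1)$ is a proper submersion. Its level sets are compact
hypersurfaces, and they are connected because $Y$ is. By (\ref{lcw}) they
are totally umbilic, so they are spheres. The bounded sets $\{\varphi<s\}$,
$0<s<1$, are therefore balls. Their union $\Omega_1$ is then a ball, and
their intersection $\overline\Omega_2$ is a closed ball. Since $\Omega_2$ is
Lipschitz, it is the interior of its closure.
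\end{proof}

\section{Eigenvalues of bounded operators}\label{sec:main}

Write $p_U(f)=\|f\|_{L^2(U)}$. For an $\Omega'$-bounded operator $L$ on
$h(\Omega)$ and an open set $\Omega''\cc\Omega$, let $\|L\|_{\Omega''}$ be
the least constant $k$ such that $p_{\Omega''}(Lf)\leq k\,p_{\Omega'}(f)$
for all $f\in h(\Omega)$. Our main result says that the density determines
the best constant $c_*$ of the introduction.

\begin{theorem}\label{main}
Let $d\geq2$ and let $\Omega'\cc\Omega$ be open sets in $\R^d$. Then
\[
c_*=\frac{d-1}d\,\tau(\Omega',\Omega)^{-1/(d-1)}\in(0,\infty].
\]
More precisely, this number has the following properties.
\begin{itemize}
\item[(a)] For each $c<c_*$ there are $\Omega''\cc\Omega$ and $C>0$ such
that every $\Omega'$-bounded operator $L$ on $h(\Omega)$ satisfies
\[
|\lambda_n(L)|\leq C\|L\|_{\Omega''}\exp(-cn^{1/(d-1)})\qquad(n\in\N).
\]
\item[(b)] There is an $\Omega'$-bounded operator for which (\ref{decay})
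fails for every $c>c_*$.
\item[(c)] The capacity bound (\ref{ccap}) holds.
\item[(d)] If $d=2$, $\Omega$ is connected and $\Omega'$ has finitely many
components, then $c_*=\pi/(2\capa(\overline{\Omega'},\Omega))$.
\item[(e)] If $d\geq3$, both sets are bounded and Lipschitz, and
$\Omega\setminus\overline{\Omega'}$ is connected, then (\ref{ccap}) is an
equality if and only if both sets are balls.
\item[(f)] If $d\geq3$ and both sets are bounded and convex, with the origin
chosen in $\Omega'$, then $c_*$ is given by (\ref{cconv}).
\end{itemize}
\end{theorem}

\begin{proof}
Define $c_*$ by the displayed formula. Assertions (c)--(f) then follow from
Theorem~\ref{capacity}, Proposition~\ref{equality}, Theorem~\ref{rigidity}
and Theorem~\ref{convex}. We prove (a) and (b), which show that $c_*$ is the
best constant.

(a) Choose $\Omega''$ with $\Omega'\cc\Omega''\cc\Omega$ such that
$J=J_{\Omega'',\Omega'}$ satisfies $c<\frac{d-1}d\tau(J)^{-\alpha}$. Suppose
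that $\lambda_n(L)\neq0$. Let $E$ be an $n$-dimensional invariant subspace
on which $L$ has the eigenvalues $\lambda_1(L),\ldots,\lambda_n(L)$. If
$f\in E$ and $p_{\Omega''}(f)=0$, then $Lf=0$, and so $f=0$. Thus
$(E,p_{\Omega''})$ is a subspace of $h^2(\Omega'')$. By the max-min
principle, $s_j(L|_E)\leq\|L\|_{\Omega''}s_j(J)$. Hence
\[
|\lambda_n(L)|\leq|\det(L|_E)|^{1/n}
\leq\|L\|_{\Omega''}\big(s_1(J)\cdots s_n(J)\big)^{1/n},
\]
and (a) follows from Proposition~\ref{density}(ii).

(b) We may assume that $c_*<\infty$. We use a sum of weighted cyclic shifts;
for the corresponding sharpness result on a Hilbert space, see \cite{Ban}.
Exhaust $\Omega$ by compact sets
$\overline{\Omega'}\subset K_1\subset K_2\subset\cdots$ such that no
component of $\Omega\setminus K_k$ is relatively compact in $\Omega$. By the
harmonic Runge theorem \cite[\S2.6]{AG}, every function harmonic near $K_k$
is a uniform limit on $K_k$ of elements of $h(\Omega)$.

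We construct finite-dimensional spaces $E_k\subset h(\Omega)$ which are
mutually orthogonal in $L^2(\Omega')$. Suppose that $E_1,\ldots,E_{k-1}$ are
given. Choose an open set $U$ with $K_k\subset U\cc\Omega$. Restrict
$J_{U,\Omega'}$ to the functions which are orthogonal in $L^2(\Omega')$ to
$E_1,\ldots,E_{k-1}$. Let $s_j$ and $e_j$ be the singular values and
singular vectors of this restriction. By Proposition~\ref{density}(i) and
(ii), there is $n=n_k\geq k$ such that
\[
\Lambda_k:=2^{-k}n^{-1}(s_1\cdots s_n)^{1/n}
\geq\exp\big(-(c_*+1/k)n^\alpha\big).
\]
The functions $e_j/s_j$, $j\leq n$, are orthonormal in $L^2(\Omega')$, and
their norms in $L^2(K_k)$ are at most $1/s_j$. Approximate them closely on
$K_k$ by elements of $h(\Omega)$, and apply the Gram--Schmidt process. This
gives $g_1,\ldots,g_n\in h(\Omega)$ which are orthonormal in
$L^2(\Omega')$, are orthogonal there to $E_1,\ldots,E_{k-1}$, and satisfy
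$\|g_j\|_{L^2(K_k)}\leq2/s_j$. Let $E_k$ be their span. With $g_0=g_n$, put
\[
L_kf=2^{-k}n^{-1}\sum_{j=1}^ns_j\,(f,g_{j-1})_{L^2(\Omega')}\,g_j.
\]
Then $\|L_kf\|_{L^2(K_k)}\leq2^{1-k}p_{\Omega'}(f)$. Hence $L=\sum_kL_k$ is
an $\Omega'$-bounded operator on $h(\Omega)$. On $E_k$ it acts as the
weighted cyclic shift $L_k$, which has $n_k$ eigenvalues of modulus
$\Lambda_k$. Thus $|\lambda_{n_k}(L)|\geq\Lambda_k$ for every $k$, which
proves (b).
\end{proof}

\begin{rem}
The right-hand side of (\ref{ccap}) is strictly larger than (\ref{cBC}).
Indeed, the dilated balls are compactly contained in $\Omega$, so each
$\gamma_j$ can be increased to some $\gamma_j'$ with the same property. Let
the $j$-th ball have centre $x_j$ and radius $r_j$. The minimum of $1$ and
the functions $(\log(|x-x_j|/r_j))_+/\log\gamma_j'$ is admissible. Hence
\[
\kappa_d\capa(\overline{\Omega'},\Omega)
\leq\frac2{(d-1)!}\sum_j(\log\gamma_j')^{1-d}
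<\frac2{(d-1)!}\sum_j(\log\gamma_j)^{1-d}.
\]
Unlike the prefactor in \cite{BC}, however, our constant $C$ in (a) has not
been made explicit. We also do not know whether $J_{\Omega,\Omega'}$ is
regular for all smoothly bounded pairs when $d\geq3$.
\end{rem}

\begin{ex}
Let $\Omega'\cc\Omega$ be balls of radii $r<R$ whose centres are at distance
$a$. They are M\"obius equivalent to concentric balls with ratio $\gamma$,
where $\cosh\log\gamma=(R^2+r^2-a^2)/(2Rr)$. Therefore
\[
c_*=\frac{d-1}d\Big(\frac{(d-1)!}2\Big)^{1/(d-1)}
\operatorname{arcosh}\frac{R^2+r^2-a^2}{2Rr}.
\]
Next, let $\Omega$ be the upper half-plane and $\Omega'$ the disc of radius
$1$ about $2i$. The composition operator of \cite[Example 5.5]{BC} is
$\Omega'$-bounded, and the estimate obtained there is
$\lambda_n=O(\gamma^{-n/4})$ for $\gamma<2$. Here
$\capa(\overline{\Omega'},\Omega)=2\pi/\log(2+\sqrt3)$. By
Theorem~\ref{main}(d), every $\Omega'$-bounded operator satisfies
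\[
\lambda_n=O(\gamma^{-n/4})\qquad\text{for all }1<\gamma<2+\sqrt3,
\]
and for this class of operators $2+\sqrt3$ cannot be replaced by a larger
number.
\end{ex}

\end{document}
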